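# Simultaneous edge-colouring from Vizing's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyadzhiyska, Lang, Lo and Molloy determined asymptotically how many colours are needed to edge-colour $k$ graphs of maximum degree $\Delta$ simultaneously. Their proof rests on a weighted form of Kahn's list edge-colouring theorem, and they asked whether such machinery is necessary. We give a short proof using only Vizing's theorem, one binomial tail bound and one application of the Local Lemma. It also improves their error term from $o(\Delta)$ to $O_k(\Delta^{3/4}\sqrt{\ln\Delta})$.

## 1. Introduction

All graphs are finite and simple. Let $G_1,\dots,G_k$ be graphs, possibly sharing edges, and let $G$ be their union. An edge-colouring of $G$ is *simultaneous* if it is proper on each $G_i$. The least number of colours in such a colouring is $\chi'(G_1,\dots,G_k)$.

The *profile* of an edge $e$ of $G$ is the non-empty set $\{i\in[k]:e\in G_i\}$. So a colouring is simultaneous exactly when any two adjacent edges of the same colour have disjoint profiles. We write $E_v$ for the set of edges of $G$ at a vertex $v$.

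A *fractional matching* of a family $\mathcal F$ of non-empty subsets of $[k]$ is a function $w:\mathcal F\to[0,\infty)$ with $\sum_{S\ni i}w(S)\le1$ for all $i\in[k]$. Its *size* is $\sum_S w(S)$. Let $\nu(k)$ be the largest size of a fractional matching of a pairwise intersecting family $\mathcal F$. Clearly $1\le\nu(k)\le k$.

**Theorem 1.** *Fix $k\ge1$. All graphs $G_1,\dots,G_k$ of maximum degree at most $\Delta$ satisfy, as $\Delta\to\infty$,*
$$\chi'(G_1,\dots,G_k)\le \nu(k)\Delta+O_k\big(\Delta^{3/4}\sqrt{\ln\Delta}\big).$$
*For every $\Delta\ge 1$ there are stars $G_1,\dots,G_k$ with a common centre and $\Delta$ edges each such that $\chi'(G_1,\dots,G_k)\ge\nu(k)\Delta-k$.*

The main step is a reduction to stars.

**Theorem 2.** *Fix $k\ge1$ and let $m\ge4$ be an integer. If every $E_v$ has a simultaneous colouring with $m$ colours, then*
$$\chi'(G_1,\dots,G_k)\le m+O_k\big(m^{3/4}\sqrt{\ln m}\big).$$

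### Previous results

Cabello conjectured that $\chi'(G_1,G_2)\le\Delta+2$. Bousquet and Durain [2] proved the bound $3\Delta/2+4$ for two graphs, and a bound of about $2\sqrt{2k}\,\Delta$ for $k$ graphs. Cambie [4] improved the latter to $\sqrt{2k}\,\Delta+1$.

Boyadzhiyska, Lang, Lo and Molloy [3, Theorems 1.1 and 1.4] proved Theorems 1 and 2 with error term $o(\Delta)$. Since $\nu(2)=1$, this settles Cabello's conjecture asymptotically. To my knowledge, theirs is the best previous bound and the only previous proof; see also the recent account in [6].

Their proof pads the graph of each profile to obtain linear minimum degree. It then sparsifies lists of colours at random, using two concentration estimates and the Local Lemma. Finally it weights the lists and invokes the weighted list edge-colouring theorem of Bonamy, Delcourt, Lang and Postle [1]. That theorem extends Kahn's [8], and is proved by an iterated nibble with Talagrand's inequality. The concluding section of [3] asks whether these list-colouring techniques are really needed.

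### What is new

We show that they are not. Each vertex labels its edges by elements of a cyclic group. If the two ends of every edge gave it the same label, Vizing's theorem would finish the proof. We obtain such agreement by letting each vertex try several random shifts of its labels, and assigning each edge to the first trial in which its two labels agree.

This argument (Section 2) and the power-saving error term are new. There are no lists, weights, padding or nibble. From [3] we keep the ideas of splitting the edges by profile and of randomising the star colourings at each vertex. The short calculation for stars is also theirs, and we give it in full in Section 3.

Sections 2 and 3 contain the entire proof of Theorems 1 and 2. A separate appendix proves the list extension from [3], also without citing any list-colouring theorem.

### Tools

**Vizing's theorem** [11]. A graph of maximum degree at most $h$ has a proper edge-colouring with $\lfloor h\rfloor+1$ colours.

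**The Local Lemma** [5]. Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $N\ge1$ of the others. If $4pN\le1$, then with positive probability none of them occurs.

**Chernoff's bound.** If $X$ is binomial with mean at most $\mu$, then for $0<\theta\le1$ and $r\ge0$,
$$\Pr[X\ge(1+\theta)\mu+r]\le\exp(-\theta r).\tag{1}$$
This follows from Markov's inequality, since $\mathbb E\exp(\theta X)\le\exp(\mu(\mathrm e^\theta-1))\le\exp(\theta(1+\theta)\mu)$.

## 2. From stars to graphs

Suppose each vertex $v$ gives each edge $e\in E_v$ a *label* $a_v(e)\in\mathbb Z_t$. The two ends of an edge may give it different labels. Partition $E_v$ into *bundles*, putting two edges together if they have the same label at $v$ and the same profile. We call the labels a *$(t,d)$-labelling* if, at every vertex $v$:

* **(A)** any two edges with the same label at $v$ have equal or disjoint profiles;
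* **(B)** every bundle has at most $d$ edges.

Put $K=(k+1)^k$.

**Lemma 3.** *If every $E_v$ has a simultaneous colouring with $m$ colours, then for every integer $d\ge1$ there is a $(t,d)$-labelling with $t=\lfloor m/d\rfloor+K$.*

*Proof.* Fix $v$ and such a colouring of $E_v$. The *pattern* of a colour is the set of profiles of the edges of that colour. It is a family of pairwise disjoint non-empty subsets of $[k]$, so there are at most $K$ possible patterns.

Divide the colours of each pattern into groups of size $d$ and at most one smaller group. There are at most $t$ groups in all. Name them by distinct elements of $\mathbb Z_t$, and label each edge by the group of its colour.

Edges with the same label have their profiles in a single pattern, which gives (A). A bundle has at most one edge of each colour in its group, which gives (B). ∎

**Lemma 4.** *Let $t\ge2$ and $D\ge4$ be integers, and put $r=\lceil5t\ln D\rceil$. If $G$ has maximum degree at most $D$ and has a $(t,d)$-labelling, then*
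$$\chi'(G_1,\dots,G_k)\le(t+1)d+tr(r+1).$$

*Proof.* If $r\ge D$, apply Vizing's theorem to $G$. So assume $r+1\le D$.

**Random shifts.** For every vertex $v$ and every $j\in[r]$, choose $x_{v,j}\in\mathbb Z_t$ uniformly and independently. An edge $e=uv$ *agrees at $j$* if
$$a_u(e)+x_{u,j}=a_v(e)+x_{v,j}.\tag{2}$$
Let $F_j$ be the set of edges that agree at $j$ and at no smaller index. Put
$$p_j=\frac1t\Big(1-\frac1t\Big)^{j-1},\qquad h_j=\Big(1+\frac1t\Big)p_jd+r.$$
Let $B_v$ be the event that some edge at $v$ never agrees, or that for some $j$ some bundle at $v$ has more than $h_j$ edges in $F_j$.

Condition on the shifts at $v$. Since $G$ is simple, the edges at $v$ have distinct other ends, so they now behave independently. Each lies in $F_j$ with probability $p_j$, and never agrees with probability $(1-1/t)^r\le\exp(-r/t)$.

The number of edges of a given bundle that lie in $F_j$ is therefore binomial with mean at most $p_jd$. By (1) with $\theta=1/t$, it exceeds $h_j$ with probability at most $\exp(-r/t)$. There are at most $D$ edges and at most $D$ bundles at $v$, so
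$$\Pr[B_v]\le D(r+1)\exp(-r/t)\le D^{-3}.$$

The event $B_v$ is determined by the shifts at $v$ and its neighbours. It is thus mutually independent of the events $B_w$ with $w$ at distance more than two from $v$, which are all but at most $D^2$ of the others. Since $4D^{-3}D^2\le1$, the Local Lemma gives shifts for which no $B_v$ occurs. Fix these shifts.

**Colouring.** Every edge now lies in exactly one $F_j$. Give it the *type* $(j,b)$, where $b\in\mathbb Z_t$ is the common value in (2). All edges of type $(j,b)$ at a vertex $v$ have the same label at $v$, namely $b-x_{v,j}$.

Reserve a separate palette of $\lfloor h_j\rfloor+1$ colours for each type $(j,b)$. For each profile $S$, consider the graph formed by the edges of type $(j,b)$ and profile $S$. Its edges at any vertex lie in $F_j$ and in a single bundle, so its maximum degree is at most $h_j$. By Vizing's theorem, we can colour it properly from the palette of $(j,b)$.

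Suppose two edges at $v$ receive the same colour. They have the same type, and hence the same label at $v$. Their profiles are different, since each of the graphs above is properly coloured. By (A), their profiles are disjoint. So the colouring is simultaneous.

Since $\sum_jp_j\le1$, the number of colours is at most
$$t\sum_{j=1}^r(h_j+1)\le(t+1)d+tr(r+1).\qquad∎$$

**Proof of Theorem 2.** Each $G_i$ has maximum degree at most $m$, so $G$ has maximum degree at most $D=km$. Apply Lemmas 3 and 4 with $d=\lceil m^{3/4}\sqrt{\ln m}\,\rceil$. Then
$$t=O_k\big(m^{1/4}/\sqrt{\ln m}\big),\qquad r=O_k\big(m^{1/4}\sqrt{\ln m}\big).$$
The number of colours is at most
$$m+(K+1)d+tr(r+1)=m+O_k\big(m^{3/4}\sqrt{\ln m}\big).\qquad∎$$

## 3. Proof of Theorem 1

**Upper bound.** Fix $v$, and colour $E_v$ simultaneously with the least possible number $n$ of colours. For each colour $c$, let $U_c$ be the union of the profiles of the edges of colour $c$.

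Any two of the sets $U_c$ intersect, since otherwise the two colours could be merged. Each $i\in[k]$ lies in $U_c$ for at most $\Delta$ colours $c$, since $G_i$ has at most $\Delta$ edges at $v$. Hence
$$w(S)=|\{c:U_c=S\}|/\Delta$$
defines a fractional matching of size $n/\Delta$ on the intersecting family of the sets $U_c$. So $n\le\nu(k)\Delta$. Now apply Theorem 2 with $m=\lfloor\nu(k)\Delta\rfloor$.

**Lower bound.** Take an intersecting family $\mathcal F$ attaining $\nu(k)$. Its fractional matchings form a polytope; choose a vertex $w$ of this polytope of size $\nu(k)$. Apart from non-negativity there are only $k$ constraints, so $w$ has at most $k$ non-zero coordinates.

Form a star with $\lfloor w(S)\Delta\rfloor$ edges of profile $S$ for each $S\in\mathcal F$. It has at least $\nu(k)\Delta-k$ edges. They need distinct colours because $\mathcal F$ is intersecting. Each $G_i$ has at most $\Delta$ edges, and we add new edges of profile $\{i\}$ at the centre until it has exactly $\Delta$. ∎

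**Remark.** Theorem 2 also gives the upper bound of [3, Theorem 1.3], in which every edge lies in at most $\ell$ of the graphs. Let $f_\ell(\Delta)\le\ell\Delta$ be the largest chromatic index of an $\ell$-uniform multihypergraph of maximum degree at most $\Delta$, and let $\varrho(\ell)=\limsup_{\Delta\to\infty} f_\ell(\Delta)/\Delta$. The profiles of the edges at a vertex form such a multihypergraph, once each is enlarged to size $\ell$ by new points of its own. Taking $m=f_\ell(\Delta)$ gives $\chi'(G_1,\dots,G_k)\le\varrho(\ell)\Delta+o(\Delta)$ for fixed $k$ and $\ell$.

## Appendix. The list extension

Nothing above depends on this appendix. Here we prove the list version of the reduction to stars (compare [3, Theorem 3.1]).

**Theorem 5.** *For all $k\ge1$ and $\varepsilon>0$ there is $m_0$ such that the following holds for $m\ge m_0$. If every $E_v$ has a simultaneous colouring with $m$ colours, and every edge $e$ has a list $L(e)$ of at least $(1+\varepsilon)m$ colours, then $G$ has a simultaneous colouring from these lists.*

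Take $m=\max\{m_0,\chi'(G_1,\dots,G_k)\}$ and recall that $\chi'(G_1,\dots,G_k)\le k\Delta+1$. It follows that the simultaneous list chromatic index is $\chi'(G_1,\dots,G_k)+o(\Delta)$, which is [3, Theorem 1.5].

For $k=1$, Theorem 5 is Kahn's theorem for graphs, and here we do use a nibble. We also use Hoeffding's inequality [7]: a binomial variable with at most $n$ trials differs from its mean by $z$ or more with probability at most $2\exp(-2z^2/n)$.

The next lemma is known. It is the colour-degree form of Kahn's theorem [8], and the constant-weight case of [1, Theorem 6]. We prove it with the standard wasteful colouring procedure [1, 9], using factorial moments as in [10] in place of Talagrand's inequality.

**Lemma 6.** *For every $\lambda>1$, the following holds for all sufficiently large real $D$. Suppose every edge of a graph has a list of at least $\lambda D$ colours, and at each vertex each colour lies in at most $D$ lists. Then the graph has a proper edge-colouring from these lists.*

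*Proof.* Call $\lambda>1$ *good* if the assertion holds for it. Any number larger than a good number is good. To show that $\lambda$ is good, we may assume that $D$ is an integer and that all lists have size $n=\lceil\lambda D\rceil$.

First, $16$ is good. Colour each edge uniformly and independently from its list. The event that two given adjacent edges both receive a given common colour of their lists has probability $n^{-2}$. Each such event shares an edge with at most $4nD$ others. As $n=16D$, the Local Lemma applies.

Suppose that the infimum $\lambda_0$ of the good numbers exceeds $1$. For $\lambda>1$, put
$$\eta=\tfrac14\ln\lambda,\qquad\alpha=\lambda\exp(-2\eta)=\sqrt\lambda,\qquad\beta=\exp(-\eta-\eta\alpha).$$
The ratio $\alpha/\beta=\lambda\exp(\eta(\alpha-1))$ is continuous in $\lambda$ and exceeds $\lambda$. So we can fix $\lambda\in(1,\lambda_0)$ and $\delta>0$ such that $(\alpha-\delta)/(\beta+\delta)$ exceeds $\lambda_0$, and is therefore good. We show that $\lambda$ is good, a contradiction.

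**The procedure.** A *slot* is a pair $(v,c)$ with $c$ in the list of some edge at $v$. For each edge $uv$ and each $c\in L(uv)$, create a coin belonging to both $(u,c)$ and $(v,c)$. Add private coins to each slot until it has exactly $D$ coins. Toss all coins independently, with heads probability $p=\eta/D$.

The edge $uv$ *wins* $c$ if its coin for $c$ is the only head in the slots $(u,c)$ and $(v,c)$. Colour each edge that wins some colour with one such colour. Adjacent edges cannot win the same colour, so this partial colouring is proper.

A slot is *free* if it has no heads. For every edge $uv$, let $L'(uv)$ consist of those $c\in L(uv)$ for which $(u,c)$ and $(v,c)$ are both free. Any proper colouring of the uncoloured edges from the lists $L'$ completes the colouring.

**List sizes.** The size of $L'(uv)$ is binomial with $n$ trials and mean $n(1-p)^{2D-1}=(\alpha+o(1))D$. So the bad event $|L'(uv)|<(\alpha-\delta)D$ has probability $\exp(-\Omega(D))$.

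**Colour degrees.** For a slot $(v,c)$, let $X$ count the uncoloured edges $e$ at $v$ with $c\in L'(e)$. Put $s=\lceil\sqrt D\,\rceil$, and take distinct edges $vu_1,\dots,vu_s$ whose lists contain $c$. If $X$ counts all of them, then the following events occur.

* All slots $(u_i,c)$ are free. Together they have at least $sD-\binom s2$ coins, so this has probability at most $\exp(-ps(D-s))$.
* For each $c'\ne c$, none of the $s$ edges wins $c'$. Let $n_{c'}$ of their lists contain $c'$, and put $q=p(1-p)^{2D-2}$. At most one of the edges can win $c'$, so this has probability $1-n_{c'}q\le\exp(-n_{c'}q)$.

Different colours use different coins, and $\sum_{c'\ne c}n_{c'}=s(n-1)$. So all these events occur with probability at most
$$\exp\big(-ps(D-s)-s(n-1)q\big)=(\beta+o(1))^s.$$
There are at most $D^s$ ordered choices of the $s$ edges. Markov's inequality for $X(X-1)\cdots(X-s+1)$ shows that the bad event $X>(\beta+\delta)D$ has probability at most
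$$\left(\frac{(\beta+o(1))D}{(\beta+\delta)D-s}\right)^s=\exp(-\Omega(\sqrt D)).$$

**Conclusion.** The list $L'(e)$, and whether $e$ is coloured, are determined by at most $2nD$ coins. Each coin is relevant in this way to at most $2D$ edges. Each bad event concerns at most $D$ edges, and each edge is concerned in at most $2n+1$ bad events. So each bad event is mutually independent of all but $O(D^5)$ others, and the Local Lemma avoids them all. Since $(\alpha-\delta)/(\beta+\delta)$ is good, for large $D$ the remaining edges can be coloured from $L'$. Thus $\lambda$ is good. ∎

**Proof of Theorem 5.** Trim the lists to size $\lceil(1+\varepsilon)m\rceil$. Apply Lemma 3 with $d=\lfloor\varepsilon m/(4K)\rfloor$. Then $td\le(1+\varepsilon/4)m$, and $t$ is bounded in terms of $k$ and $\varepsilon$. Put $M=m/t^2$.

For each vertex $v$ and colour $c$, choose $y_{v,c}\in\mathbb Z_t$ uniformly and independently. Adapting the sparsification in [3], for $e=uv$ let
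$$L'(e)=\{c\in L(e):y_{u,c}=a_u(e)\text{ and }y_{v,c}=a_v(e)\}.$$
The size of $L'(e)$ is binomial with mean at least $(1+\varepsilon)M$.

Let $X_{v,c,S}$ count the edges $e\in E_v$ of profile $S$ with $c\in L'(e)$. Given $y_{v,c}$, only the edges of one bundle can be counted. So $X_{v,c,S}$ is conditionally binomial with mean at most $d/t\le(1+\varepsilon/4)M$.

Call $v$ *bad* if $|L'(e)|<(1+3\varepsilon/4)M$ for some $e\in E_v$, or if $X_{v,c,S}>(1+\varepsilon/2)M$ for some $c$ and $S$. Only $O(m^2)$ colours occur in the lists at $v$, so by Hoeffding's inequality $v$ is bad with probability $\exp(-\Omega(m))$. As in Lemma 4, this event is mutually independent of all but $(km)^2$ others. By the Local Lemma, we may assume that no vertex is bad.

Apply Lemma 6, with $D=(1+\varepsilon/2)M$ and $\lambda=(1+3\varepsilon/4)/(1+\varepsilon/2)$, to colour the edges of each profile properly from $L'$. Two edges at $v$ of the same colour $c$ then have different profiles, and both have label $y_{v,c}$ at $v$. By (A), their profiles are disjoint. ∎
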